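\documentclass[reqno, 10pt]{amsart}

\usepackage{mathrsfs}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title{Detectability and the stability of quantum Markov filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which quantum filters forget their initial state when the model is not
observable? For a detector of efficiency less than one, we show that the
answer is given by detectability: initial states with the same observation
law must merge under the unconditioned dynamics. This is necessary and
sufficient for stability in trace norm for every system with tight
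dynamics on a separable Hilbert space. We also extend van Handel's
observability theorem on $C^*$-algebras to uniformly detectable models. In
finite dimension detectability is a rank condition and the convergence is
exponential. This proves a conjecture of van Handel for inefficient
detectors. For a perfect detector we give a counterexample and the correct
criterion.
\end{abstract}

\maketitle

\section{Introduction}

A quantum filter computes the state of an open system conditioned on a
measurement record, such as the current of a photodetector that collects
the light emitted by the system. The computation starts from an initial
state, which is seldom known. The filter is called stable if the effect of
a wrong guess dies out with time.

Van Handel \cite{vH} proved, for Feller models on a unital $C^*$-algebra,
that the filter is stable if the model is \emph{observable}, that is, if
the law of the record determines the initial state. This condition is not
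necessary, as it takes no account of dissipation. For classical finite
state signals in white noise the exact condition is \emph{detectability}
\cite{vHobs}, and it was conjectured in Ref.\ \cite{vH} that a counterpart
of it characterizes stability of finite dimensional quantum filters.

Later work took a different route. The fidelity between two filters is a
submartingale \cite{Rou,APR}. For perfect measurements in finite dimension,
the purification condition of Maassen and K\"ummerer \cite{MK} gives
stability \cite{BFPP,ABP} at an exponential rate \cite{BFPP,BAGG}. The
closest result to ours is due to Amini, Benoist, Bompais and Pellegrini
\cite{ABBP}. They show that a finite dimensional, irreducible, discrete
time model with imperfect measurements is stable exactly when some sequence
of normalized products of its Kraus maps tends to a map of rank one; they
obtain no rate. In infinite dimension, even the usual criterion for
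purification breaks down \cite{GV}. In the classical theory, detectability
appears to be known to imply stability only for finite state and for linear
models, see the discussion in Ref.\ \cite{NP}.

Our aim is to replace observability by detectability, in finite and
infinite dimension and without irreducibility. The part played classically
by nondegenerate observation noise is played here by \emph{loss}: some
fraction of the emitted light misses the detector. For lossy models with
tight dynamics on a separable Hilbert space, detectability is equivalent to
stability, which then holds in trace norm. For lossy Feller models on a
$C^*$-algebra, detectability gives stability in time average, and this
cannot be improved; uniform detectability gives stability itself when the
intensity of the light is bounded. These last results also cover classical
Feller signals on compact spaces in white noise. All are deduced from
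criteria which need no loss, one of which contains the observability
theorem. For the models to which the conjecture refers, we find that
detectability characterizes stability at every efficiency $\eta<1$, that it
does not at $\eta=1$, and that stability is always exponential.

The proof starts from the martingale argument of Ref.\ \cite{vH}, which
goes back to Blackwell and Dubins \cite{BD}. We combine it with a LaSalle
type analysis of limit points, a device used in finite dimension in Refs.\
\cite{MK,ABBP,Meh}. Section \ref{sec:model} contains the model and the main
results. In section \ref{sec:dark} we trace instability to pairs of states
that have the same observation law and stay orthogonal given the record. In
section \ref{sec:loss} we show that, in the presence of loss, such states
also stay orthogonal without the record. Section \ref{sec:fin} treats the
finite dimensional case and gives two counterexamples.

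\section{The quantum filtering model}
\label{sec:model}

We describe the model by its instrument, as in the theory of continual
measurements \cite{Bar}. The data are as follows.
\begin{itemize}
\item $\mathfrak{A}$ is a von Neumann algebra with set of normal states
$\mathcal{S}$, and $\mathcal{B}$ is the set of its self-adjoint
contractions. The observables to be estimated form a weak$^*$ dense unital
$C^*$-subalgebra $\mathcal{A}$.
\item $\Omega$ is the space of c\`adl\`ag paths in $\mathbb{R}^n$ starting
at $0$, with coordinate process $Y_t$, natural filtration $\mathscr{Y}_t$
and shifts $\theta_ty=y_{t+\cdot}-y_t$. We write $\mathcal{U}_t$ for the
$\mathscr{Y}_t$-measurable functions with values in $[-1,1]$.
\item $\mathbf{P}_\rho$, $\rho\in\mathcal{S}$, are probability measures on
$\mathscr{Y}_\infty$, the \emph{observation laws}.
\item For each bounded $\mathscr{Y}_t$-measurable $F$,
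$P_t^F:\mathfrak{A}\to\mathfrak{A}$ is a normal linear map, which depends
linearly on $F$ and is positive if $F\ge0$.
\end{itemize}
We require, for such $F$ and bounded $\mathscr{Y}_s$-measurable $G$, that
\begin{equation}
\label{eq:markov}
  \rho(P_t^F[I])=\mathbf{E}_\rho(F),\qquad
  P_{t+s}^{F\,(G\circ\theta_t)}=P_t^FP_s^G .
\end{equation}
The semigroup $P_t=P_t^1$ is the unconditioned dynamics. For
$X\in\mathcal{B}$ we have $|\rho(P_t^{1_A}[X])|\le\mathbf{P}_\rho(A)$. The
Radon--Nikodym theorem therefore defines the \emph{filter}
$\pi_t^\rho(X)\in L^\infty(\mathscr{Y}_t,\mathbf{P}_\rho)$,
$X\in\mathfrak{A}$, through
\begin{equation}
\label{eq:filter}
  \mathbf{E}_\rho(F\,\pi_t^\rho(X))=\rho(P_t^F[X]).
\end{equation}

\begin{remark}
In Ref.\ \cite{vH} one has $\mathfrak{A}=\mathcal{A}^{**}$ and
$\rho(P_t^F[X])=\Phi_\rho(F(Y)j_t(X))$. Equation (\ref{eq:markov}) asks for
the Markov property of the system and the observations jointly, where Ref.\
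\cite{vH} states it for each separately. The joint property holds in all
the examples of that paper, see section \ref{sec:examples}.
\end{remark}

\begin{definition}[Stability]
The filter is \emph{stable} if
$$
  \mathbf{E}_\rho|\pi_t^\rho(X)-\pi_t^\sigma(X)|\xrightarrow{t\to\infty}0
$$
for all $X\in\mathcal{A}$ and all $\rho,\sigma\in\mathcal{S}$ with
$\mathbf{P}_\rho\ll\mathbf{P}_\sigma$. It is \emph{stable on average} if,
for the same $X,\rho,\sigma$,
$$
  \sup_{r\ge0}\frac1m\sum_{k=1}^m
  \mathbf{E}_\rho|\pi_{r+k}^\rho(X)-\pi_{r+k}^\sigma(X)|
  \xrightarrow{m\to\infty}0 .
$$
\end{definition}

\begin{definition}[Detectability]
Write $\rho\sim\sigma$ if $\mathbf{P}_\rho=\mathbf{P}_\sigma$. The model is
\emph{observable} if $\rho\sim\sigma$ implies $\rho=\sigma$, and
\emph{detectable} if $\rho\sim\sigma$ implies
$\|(\rho-\sigma)\circ P_t\|\to0$ as $t\to\infty$. It is \emph{uniformly
detectable} if this convergence is uniform over all pairs $\rho\sim\sigma$.
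\end{definition}

For $K\subset\mathcal{B}$, let $K_t\subset\mathcal{B}$ be the set of all
sums $\sum_iP_t^{1_{A_i}}[X_i]$, where $\{A_i\}$ is a finite
$\mathscr{Y}_t$-measurable partition of $\Omega$ and $X_i\in K$. For
hermitian $\delta\in\mathfrak{A}_*$ put
$$
  \|\delta\|_t=\sup\{\delta(X):X\in\mathcal{B}_t\},
  \qquad\text{so that}\qquad
  \|\delta\circ P_t\|\le\|\delta\|_t\le\|\delta\|.
$$
Thus $\|\rho-\sigma\|_t$ measures how well $\rho$ and $\sigma$ can be told
apart at time $t$ by someone who holds both the system and the record. The
next name is chosen by analogy with the dark subspaces of Ref.\ \cite{MK}.

\begin{definition}[Dark pair]
States $\rho,\sigma\in\mathcal{S}$ form a \emph{dark pair} if
$\rho\sim\sigma$ and $\|\rho-\sigma\|_t=2$ for all $t\ge0$.
\end{definition}

We use two alternative compactness assumptions. Let
$\mathcal{Z}=\{P_t^F[I]:t\ge0,\ F\in\mathcal{U}_t\}$. This set is convex
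and symmetric, since $P_t^F[I]$ depends only on $F$.

\begin{definition}[Tight and Feller models]
The model is \emph{tight} if
$\mathcal{A}=\mathfrak{A}=\mathfrak{B}(\mathsf{h})$ with $\mathsf{h}$
separable, and for all $\rho\in\mathcal{S}$ and $\varepsilon>0$ there is a
finite rank projection $\Pi$ with
$\limsup_{t\to\infty}\rho(P_t[I-\Pi])<\varepsilon$. It is \emph{Feller} if
$\mathfrak{A}=\mathcal{A}^{**}$ and
\begin{enumerate}
\item[(F1)] $P_t^F[I]\in\mathcal{A}$ for
$F=f_1(Y_{t_1})\cdots f_k(Y_{t_k})$, with $t_i\le t$ and $f_i$ real,
bounded and continuous;
\item[(F2)] for $X\in\mathcal{A}\cap\mathcal{B}$, $t\ge0$ and
$\varepsilon>0$ there are $c<\infty$ and a finite set $K$ of self-adjoint
elements of $\mathcal{A}$ with
$\{P_t^F[X]:F\in\mathcal{U}_t\}\subset
K+c\mathcal{Z}+\varepsilon\mathcal{B}$.
\end{enumerate}
\end{definition}

In a tight model $\pi_t^\rho$ is a random density matrix (section
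\ref{sec:tight}). We call the filter \emph{norm stable} if
$\mathbf{E}_\rho\|\pi_t^\rho-\pi_t^\sigma\|\to0$ whenever
$\mathbf{P}_\rho\ll\mathbf{P}_\sigma$.

\begin{remark}
\label{rem:hyp}
A model on $\mathfrak{B}(\mathsf{h})$ is tight if every $\rho\circ P_t$
converges in norm. It is also tight if there is a faithful normal invariant
state, because the states dominated by its multiples are dense in
$\mathcal{S}$.

Condition (F1) is the Feller assumption of Ref.\ \cite{vH}. In an
observable model it implies (F2). Indeed, the elements in (F1) are then
total in $\mathcal{A}$ \cite[Prop.\ 3.5]{vH}, so $X$ is within
$\varepsilon$ of some $P_s^G[I]$ with $G$ real, and
$P_t^FP_s^G[I]\in\|G\|_\infty\mathcal{Z}$ by (\ref{eq:markov}). Lemma
\ref{lem:feller} verifies both conditions for the usual models, observable
or not.
\end{remark}

It remains to define loss. Let $\mathsf{\Gamma}$ be a symmetric Fock space
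with exponential vectors $e(f)$, Weyl operators $W(f)$ and number operator
$N$, see Ref.\ \cite{Par}. A beam splitter of transmissivity
$\vartheta\in[0,1]$ is the isometry
$B_\vartheta e(f)=e(\sqrt\vartheta f)\otimes e(\sqrt{1-\vartheta}f)$. Put
$\Lambda_\vartheta(a)=B_\vartheta^*(a\otimes I)B_\vartheta$. Then
\begin{equation}
\label{eq:weyl}
\begin{gathered}
  \Lambda_\vartheta(W(f))=e^{-(1-\vartheta)\|f\|^2/2}\,W(\sqrt\vartheta f),\\
  \Lambda_\vartheta\Lambda_{\vartheta'}=\Lambda_{\vartheta\vartheta'},\qquad
  B_\vartheta^*(I\otimes a)B_\vartheta=\Lambda_{1-\vartheta}(a).
\end{gathered}
\end{equation}

\begin{definition}[Loss]
\label{def:loss}
The model is \emph{lossy} if for every $t>0$ we can write
$$
  P_t^F[X]=\mathscr{E}[X\otimes\Lambda_\eta(\mathsf{m}(F))]
$$
for some $\eta<1$, some normal positive unital map
$\mathscr{E}:\mathfrak{A}\,\bar\otimes\,\mathfrak{B}(\mathsf{\Gamma})
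\to\mathfrak{A}$, and some positive unital linear map $\mathsf{m}$ with
values in $\mathfrak{B}(\mathsf{\Gamma})$. It has \emph{bounded intensity}
if, moreover, $C^k\|\mathscr{E}[I\otimes1_{N>k}]\|\to0$ as $k\to\infty$ for
every $C>0$.
\end{definition}

Here $\mathscr{E}$ describes the emission of light up to time $t$, and
$\mathsf{m}$ is an arbitrary measurement on the fraction $\eta$ that
reaches the detector. Our main result is the following.

\begin{theorem}
\label{thm:main}
Let the model be lossy.
\begin{enumerate}
\item If it is tight, then stability, norm stability and detectability are
equivalent.
\item If it is Feller and detectable, the filter is stable on average.
\item If it is Feller, uniformly detectable and of bounded intensity, the
filter is stable.
\end{enumerate}
\end{theorem}

For instance, if a system on $\mathsf{h}$ relaxes in trace norm to a unique
steady state, then every lossy detection scheme has a norm stable filter.
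This is a quantum analogue of the classical result of Ref.\ \cite{vHerg}.
Theorem \ref{thm:main} rests on the next theorem, in which no loss is
assumed.

\begin{theorem}
\label{thm:dark}
\leavevmode
\begin{enumerate}
\item For a tight model, stability, norm stability and the absence of dark
pairs are equivalent.
\item A Feller model without dark pairs is stable on average.
\item A Feller model is stable if
$\sup_{\rho\sim\sigma}\|\rho-\sigma\|_s<2$ for some $s$.
\end{enumerate}
\end{theorem}

In an observable model the supremum in (3) is zero. By remark
\ref{rem:hyp}, the observability theorem \cite[Thm.\ 2.5]{vH} is thus a
special case of (3) in the present setting.

\section{Dark pairs and filter stability}
\label{sec:dark}

We prove theorem \ref{thm:dark} in two steps. The first expresses the error
of the filter at time $t+s$ in terms of its error at time $t$. The second
passes to a limit law of the error, separately for tight and for Feller
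models.

\subsection{Propagation of the error}

Fix $\rho,\sigma\in\mathcal{S}$ with $\mathbf{P}_\rho\ll\mathbf{P}_\sigma$,
and set
$$
  \delta_t=\pi_t^\rho-\pi_t^\sigma,\quad
  \Delta=\frac{d\mathbf{P}_\rho}{d\mathbf{P}_\sigma},\quad
  \Delta_t=\mathbf{E}_\sigma(\Delta|\mathscr{Y}_t),\quad
  \beta_t=\mathbf{E}_\sigma|\Delta-\Delta_t| .
$$
Martingale convergence gives $\beta_t\to0$. Call a set
$K\subset\mathfrak{A}$ \emph{admissible} if it is nonempty and bounded,
consists of self-adjoint elements, and $K=-K$. For such $K$ define
$$
  \|\delta\|_K=\sup_{X\in K}\delta(X),\qquad
  d_t(K)=\sup_\xi\mathbf{E}_\rho(\delta_t(\xi)).
$$
Here $\xi=\sum_i1_{A_i}X_i$ runs over the simple $\mathscr{Y}_t$-measurable
functions with values in $K$, and
$\delta_t(\xi)=\sum_i1_{A_i}\delta_t(X_i)$. The functional $d_t$ is
monotone, positively homogeneous and subadditive under sums of sets, and
$d_t(\mathcal{B})\le2$. For finite $K$ it equals
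$\mathbf{E}_\rho\max_{X\in K}\delta_t(X)$.

\begin{lemma}
\label{lem:prop}
For admissible $K\subset\mathcal{B}$ and $s,t\ge0$,
$$
  |d_{t+s}(K)-d_t(K_s)|\le\beta_t,\qquad d_t(\mathcal{Z})\le\beta_t .
$$
\end{lemma}

\begin{proof}
Finite unions of sets $A\cap\theta_t^{-1}A'$, with $A\in\mathscr{Y}_t$ and
$A'\in\mathscr{Y}_s$, form an algebra that generates $\mathscr{Y}_{t+s}$.
By approximation in measure, we may restrict the supremum defining
$d_{t+s}(K)$ to functions
\begin{equation}
\label{eq:rect}
  \xi=\sum_{i,j}1_{A_i}(1_{A'_j}\circ\theta_t)X_{ij},\qquad X_{ij}\in K,
\end{equation}
where $\{A_i\}\subset\mathscr{Y}_t$ and $\{A'_j\}\subset\mathscr{Y}_s$ are
finite partitions. Put $\xi'=\sum_i1_{A_i}\sum_jP_s^{1_{A_j'}}[X_{ij}]$.
Taking common refinements of partitions, we see that $\xi'$ runs over all
simple $\mathscr{Y}_t$-measurable functions with values in $K_s$. By
(\ref{eq:markov}) and (\ref{eq:filter}),
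$$
  \mathbf{E}_\varphi(\pi^\varphi_{t+s}(\xi)|\mathscr{Y}_t)
  =\pi_t^\varphi(\xi'),\qquad\varphi=\rho,\sigma .
$$
Hence $\mathbf{E}_\rho\pi^\rho_{t+s}(\xi)=\mathbf{E}_\rho\pi^\rho_t(\xi')$
and $\mathbf{E}_\rho\pi_t^\sigma(\xi')=
\mathbf{E}_\sigma(\Delta_t\pi^\sigma_{t+s}(\xi))$, so that
$$
  |\mathbf{E}_\rho\delta_{t+s}(\xi)-\mathbf{E}_\rho\delta_t(\xi')|
  =|\mathbf{E}_\sigma((\Delta-\Delta_t)\pi^\sigma_{t+s}(\xi))|\le\beta_t .
$$
This proves the first inequality. For $K=\{\lambda I:-1\le\lambda\le1\}$ we
have $d_{t+s}(K)=0$, and each finite subset of $\mathcal{Z}$ lies in the
norm closure of some $K_s$. This proves the second.
\end{proof}

Let $\mathcal{N}$ be the space of hermitian $\delta\in\mathfrak{A}_*$ that
vanish on $\mathcal{Z}$.

\begin{lemma}
\label{lem:jordan}
Every nonzero $\delta\in\mathcal{N}$ equals
$\frac12\|\delta\|(\rho'-\sigma')$ for some states $\rho'\sim\sigma'$. If
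$\|\delta\|_s=\|\delta\|$ for all $s\in\mathbb{N}$, these states form a
dark pair.
\end{lemma}

\begin{proof}
As $\delta(I)=0$, both parts of the Jordan decomposition of $\delta$ have
norm $\frac12\|\delta\|$. Normalizing them gives $\rho',\sigma'$, and
$\rho'\sim\sigma'$ by (\ref{eq:markov}). It remains to see that
$\|\delta\|_t$ is nonincreasing in $t$. By approximation in
$\mathbf{P}_{\rho'}$-measure, $\|\delta\|_{t+s}$ can be computed from the
functions (\ref{eq:rect}). These yield elements of
$(\mathcal{B}_s)_t\subset\mathcal{B}_t$.
\end{proof}

\subsection{Tight models}
\label{sec:tight}

Let $\{e_j\}$ be an orthonormal basis of $\mathsf{h}$. The matrix
$(\pi_t^\rho(e_ke_j^*))_{jk}$ is a.s.\ positive with trace at most one. Its
expected trace is one by normality of $P_t$, so it is a.s.\ a density
matrix. The corresponding random state satisfies (\ref{eq:filter}) for
matrix units, and then for all $X$ by normality. We use this version of the
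filter. Then $\delta_t$ is a random element of the separable Banach space
$\mathfrak{A}_*$. Every admissible $K$ has a countable weak$^*$ dense
subset, so monotone convergence gives
$d_t(K)=\mathbf{E}_\rho\|\delta_t\|_K$. In particular, by
(\ref{eq:filter}),
\begin{equation}
\label{eq:equiv}
  \mathbf{E}_\rho\|\pi_t^\rho-\pi_t^\sigma\|=\|\rho-\sigma\|_t
  \qquad\text{if }\rho\sim\sigma .
\end{equation}

\begin{lemma}
\label{lem:tight}
In a tight model, the laws of $\delta_n$, $n\in\mathbb{N}$, under
$\mathbf{P}_\rho$ are tight for the norm topology.
\end{lemma}

\begin{proof}
Choose finite rank projections $\Pi_k$ with
$\rho(P_n[I-\Pi_k])\le4^{-k}$ for all $n$. This is possible because
finitely many $n$ can be accommodated by enlarging $\Pi_k$. The set
$$
  C_j=\{\varphi\in\mathcal{S}:\varphi(I-\Pi_k)\le2^{-k}
  \text{ for all }k\ge j\}
$$
is compact, since
$\|\varphi-\varphi(\Pi_k\cdot\Pi_k)\|\le2\varphi(I-\Pi_k)^{1/2}$. Markov's
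inequality gives $\mathbf{P}_\rho(\pi_n^\rho\notin C_j)\le2^{1-j}$. In the
same way the laws of $\pi_n^\sigma$ are tight under $\mathbf{P}_\sigma$,
and therefore under $\mathbf{P}_\rho\ll\mathbf{P}_\sigma$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:dark}(1)]
Norm stability implies stability, and excludes dark pairs by
(\ref{eq:equiv}). We prove the two converses.

Lemma \ref{lem:prop} gives
$d_{t+s}(\mathcal{B})\le d_t(\mathcal{B})+\beta_t$, so
$\mathbf{E}_\rho\|\delta_t\|$ has a limit $\ell$. Let $\mu$ be a weak limit
point of the laws in lemma \ref{lem:tight}. The functions $\|\cdot\|_K$ are
norm continuous, so lemma \ref{lem:prop} yields
$$
  \int\|\delta\|_{\mathcal{Z}}\,d\mu=0,\qquad
  \int\|\delta\|_s\,d\mu=\ell=\int\|\delta\|\,d\mu\quad(s\in\mathbb{N}).
$$
Thus $\mu$-almost every $\delta$ lies in $\mathcal{N}$ and has
$\|\delta\|_s=\|\delta\|$ for all $s\in\mathbb{N}$. If there is no dark
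pair, lemma \ref{lem:jordan} gives $\delta=0$ a.e., so $\ell=0$. If the
filter is stable, then $\int|\delta(e_je_k^*)|\,d\mu=0$ for all $j,k$, and
again $\ell=0$.
\end{proof}

\subsection{Feller models}

Now let $D$ be the set of hermitian $\delta\in\mathcal{A}^*$ with
$\|\delta\|\le2$, with its compact weak$^*$ topology. For self-adjoint
$X_1,\ldots,X_m\in\mathcal{A}$, the vector $(\delta_t(X_i))_i$ a.s.\
satisfies $\sum a_i\delta_t(X_i)\le2\|\sum a_iX_i\|$ for all rational, and
hence all real, $a_i$. It therefore lies a.s.\ in the compact convex set
$\{(\delta(X_i))_i:\delta\in D\}$. By the Stone--Weierstrass and Riesz
theorems, the laws of these vectors are the marginals of a Radon
probability measure $\mu_t$ on $D$.

A \emph{generalized limit} is a linear functional $\Lim$ on bounded
functions of $t\ge0$ that lies between $\liminf_{t\to\infty}$ and
$\limsup_{t\to\infty}$. It defines a Radon probability measure $\mu$ by
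$\int g\,d\mu=\Lim\int g\,d\mu_t$, $g\in C(D)$. The norm is not continuous
on $D$, so we approach it through the family $\mathfrak{K}$ of finite
admissible subsets of $\mathcal{A}\cap\mathcal{B}$.

\begin{proposition}
\label{prop:limit}
In a Feller model, $\mu$ is carried by the closed set $\mathcal{N}\cap D$.
For every $s\ge0$ there is a lower semicontinuous function
$\psi_s\le\|\cdot\|_s$ on this set such that
$$
  \sup_{K\in\mathfrak{K}}\Lim d_t(K)=\int\|\delta\|\,d\mu,\qquad
  \sup_{K\in\mathfrak{K}}\Lim d_{t+s}(K)\le\int\psi_s\,d\mu .
$$
\end{proposition}

\begin{proof}
The functions $F$ in (F1) separate finite measures on $\Omega$. So
$\mathcal{N}$ is the annihilator of the corresponding elements
$X\in\mathcal{A}$, and is weak$^*$ closed. For each such $X$, lemma
\ref{lem:prop} gives $\int|\delta(X)|\,d\mu=0$. Hence the support of $\mu$
lies in $\mathcal{N}$.

For finite admissible $K\subset\mathcal{A}$ we have
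$\Lim d_t(K)=\int\|\delta\|_K\,d\mu$. The continuous functions
$\|\cdot\|_K$, $K\in\mathfrak{K}$, form an increasing net with supremum
$\|\cdot\|$. Since $\mu$ is Radon, the stated equality follows.

Fix $K\in\mathfrak{K}$ and $\varepsilon>0$. Applying (F2) to each element
of $K$, we find $c$ and a finite admissible $K'\subset\mathcal{A}$ with
$K_s\subset K'+c\mathcal{Z}+\varepsilon\mathcal{B}$. Points of $K'$ outside
$K_s+c\mathcal{Z}+\varepsilon\mathcal{B}$ are not needed for this
inclusion, and we discard them. Then
$|\,\|\delta\|_{K_s}-\|\delta\|_{K'}|\le2\varepsilon$ on
$\mathcal{N}\cap D$. As $\varepsilon$ is arbitrary, $\|\cdot\|_{K_s}$ is
continuous there. By lemma \ref{lem:prop},
$d_{t+s}(K)\le d_t(K')+(1+c)\beta_t+2\varepsilon$, whence
$$
  \Lim d_{t+s}(K)\le\int\|\delta\|_{K'}\,d\mu+2\varepsilon
  \le\int\|\delta\|_{K_s}\,d\mu+4\varepsilon .
$$
Let $\varepsilon\to0$ and take
$\psi_s=\sup_{K\in\mathfrak{K}}\|\cdot\|_{K_s}$.
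\end{proof}

\begin{proof}[Proof of theorem \ref{thm:dark}(2) and (3)]
Suppose that stability on average fails for $\rho,\sigma$. Then there are
$K_0\in\mathfrak{K}$, $r_n\ge0$ and $m_n\to\infty$ such that the averages
of $d_t(K_0)$ over $t=r_n+1,\ldots,r_n+m_n$ stay away from zero. The limit
of these averaging operations along a free ultrafilter is a generalized
limit. It is invariant under integer translations, and $\Lim d_t(K_0)>0$.
Proposition \ref{prop:limit} gives
$$
  0<\int\|\delta\|\,d\mu\le\int\psi_s\,d\mu\qquad(s\in\mathbb{N}).
$$
Since $\psi_s\le\|\cdot\|_s\le\|\cdot\|$, some nonzero
$\delta\in\mathcal{N}$ has $\|\delta\|_s=\|\delta\|$ for all
$s\in\mathbb{N}$. Lemma \ref{lem:jordan} produces a dark pair, which proves
(2).

Under the assumption of (3), lemma \ref{lem:jordan} gives $\kappa<1$ with
$\|\delta\|_s\le\kappa\|\delta\|$ on $\mathcal{N}$. Let
$\ell=\sup_{K\in\mathfrak{K}}\limsup_td_t(K)\le2$. Given
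$K\in\mathfrak{K}$, choose a generalized limit with
$\Lim d_{t+s}(K)=\limsup_td_t(K)$. By proposition \ref{prop:limit},
$$
  \limsup_{t\to\infty}d_t(K)\le\kappa\int\|\delta\|\,d\mu\le\kappa\ell .
$$
Thus $\ell\le\kappa\ell$, so $\ell=0$ and the filter is stable.
\end{proof}

\section{Loss and detectability}
\label{sec:loss}

\subsection{Loss and orthogonality}

Two vectors give orthogonal states on a subsystem exactly when no operator
on the complementary subsystem connects them. This principle is familiar
from quantum error correction \cite{KL}. We apply it to the light that
misses the detector, in the following standard quantitative form (cf.\
Ref.\ \cite{Uhl}).

\begin{lemma}
\label{lem:fid}
Let $\mathfrak{M}$ be a von Neumann algebra on a Hilbert space containing
the unit vectors $\Psi_1,\Psi_2$. Let $d$ be the norm distance between
their vector states on $\mathfrak{M}$, and let
$\phi=\sup\{|\langle\Psi_1,a\Psi_2\rangle|:a\in\mathfrak{M}',\ \|a\|\le1\}$.
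Then $2(1-\phi)\le d\le2(1-\phi^2)^{1/2}$.
\end{lemma}

\begin{proof}
For unitary $u\in\mathfrak{M}'$ the vectors $u\Psi_2$ and $\Psi_2$ define
the same state, so $d\le2(1-|\langle\Psi_1,u\Psi_2\rangle|^2)^{1/2}$. The
unit ball of $\mathfrak{M}'$ is the closed convex hull of its unitaries,
which gives the upper bound.

In the standard form of $\mathfrak{M}$ the two states are given by unit
vectors with $\|\zeta_1-\zeta_2\|^2\le d$ \cite[Lem.\ 2.10]{Haa}. The
partial isometries $v_i:X\Psi_i\mapsto X\zeta_i$ intertwine the two
representations. Hence $a=v_1^*v_2\in\mathfrak{M}'$, and
$|\langle\Psi_1,a\Psi_2\rangle|=|\langle\zeta_1,\zeta_2\rangle|\ge1-d/2$.
\end{proof}

\begin{proposition}
\label{prop:loss}
Let the model be lossy and $t>0$.
\begin{enumerate}
\item If $\rho,\sigma\in\mathcal{S}$ and $\|(\rho-\sigma)\circ P_t\|<2$,
then $\|\rho-\sigma\|_t<2$.
\item If the intensity is bounded, there is $c<2$ such that
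$\|\rho-\sigma\|_t\le c$ for all $\rho,\sigma\in\mathcal{S}$ with
$\|(\rho-\sigma)\circ P_t\|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Represent $\mathfrak{A}$ with infinite multiplicity on a Hilbert space
$\mathsf{K}$. Then $\rho\circ\mathscr{E}$ and $\sigma\circ\mathscr{E}$ are
given by unit vectors $\Psi_1,\Psi_2\in\mathsf{K}\otimes\mathsf{\Gamma}$.
We let $B_\vartheta$ and $\Lambda_\vartheta$ act on the second factor. With
$a$ ranging over the unit ball of
$\mathfrak{A}'\,\bar\otimes\,\mathfrak{B}(\mathsf{\Gamma})$, set
$$
  g_a(\vartheta)=\langle\Psi_1,\Lambda_\vartheta(a)\Psi_2\rangle,\qquad
  \phi(\vartheta)=\sup_a|g_a(\vartheta)| .
$$
The semigroup property in (\ref{eq:weyl}) shows that $\phi$ is
nondecreasing. We claim that
\begin{equation}
\label{eq:two}
  \|(\rho-\sigma)\circ P_t\|\ge2(1-\phi(1)),\qquad
  \|\rho-\sigma\|_t\le2(1-\phi(1-\eta)^2)^{1/2}.
\end{equation}
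The first bound is lemma \ref{lem:fid} for $\mathfrak{A}\otimes I$. For the
second, note that $\sum_iX_i\otimes\mathsf{m}(1_{A_i})$ is a self-adjoint
contraction if $\{A_i\}$ is a partition and $X_i\in\mathcal{B}$. So
$\|\rho-\sigma\|_t$ is at most the distance between the states of
$B_\eta\Psi_1$ and $B_\eta\Psi_2$ on
$\mathfrak{A}\,\bar\otimes\,\mathfrak{B}(\mathsf{\Gamma})\otimes I$. Letting
$a$ act on the first and third factors gives an element of the commutant,
whose matrix element is $g_a(1-\eta)$ by (\ref{eq:weyl}). Now apply lemma
\ref{lem:fid}.

(1) If $\|\rho-\sigma\|_t=2$, then $\phi(1-\eta)=0$. As $\eta<1$, the first
formula in (\ref{eq:weyl}) shows that
$\langle\Psi_1,(a'\otimes W(f))\Psi_2\rangle=0$ for all
$a'\in\mathfrak{A}'$ and all $f$. These operators are weak$^*$ total in
$\mathfrak{A}'\,\bar\otimes\,\mathfrak{B}(\mathsf{\Gamma})$. Hence
$\phi(1)=0$ and $\|(\rho-\sigma)\circ P_t\|=2$.

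(2) Let $\varepsilon_k=\|\mathscr{E}[I\otimes1_{N>k}]\|^{1/2}$. Define
$g_{a,k}$ like $g_a$, with $1_{N\le k}\Psi_i$ in place of $\Psi_i$. Then
$|g_a-g_{a,k}|\le2\varepsilon_k$. On the $l$-particle space,
$$
  B_\vartheta=\sum_{j=0}^l\vartheta^{(l-j)/2}(1-\vartheta)^{j/2}B_{l,j},
$$
where $B_{l,j}$ is independent of $\vartheta$ and places $j$ particles in
the second output. The operator $a\otimes I$ preserves $j$. So $g_{a,k}$ is
a linear combination of the functions
$\vartheta^{(l+l')/2-j}(1-\vartheta)^j$ with $j\le l,l'\le k$, and is a
polynomial of degree at most $2k$ in $\sqrt\vartheta$.

By the extremal property of Chebyshev polynomials, a polynomial $Q$ of
degree at most $2k$ satisfies $|Q(1)|\le(4/b)^{2k}\sup_{[0,b]}|Q|$ for
$0<b\le1$. Taking $b=\sqrt{1-\eta}$ and $C=16/(1-\eta)$, we obtain
$$
  \phi(1)\le C^k(\phi(1-\eta)+2\varepsilon_k)+2\varepsilon_k .
$$
Choose $k$, independently of $\rho$ and $\sigma$, with
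$2(C^k+1)\varepsilon_k\le\frac14$. If $\|(\rho-\sigma)\circ P_t\|\le1$,
then $\phi(1)\ge\frac12$, so $\phi(1-\eta)\ge\frac14C^{-k}$. The claim
follows from (\ref{eq:two}).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
By proposition \ref{prop:loss}(1), a lossy detectable model has no dark
pair. Theorem \ref{thm:dark} then gives (2), and in (1) it leaves only the
necessity of detectability. That follows from (\ref{eq:equiv}) and
$\|(\rho-\sigma)\circ P_t\|\le\|\rho-\sigma\|_t$. For (3), choose $s>0$
with $\|(\rho-\sigma)\circ P_s\|\le1$ for all $\rho\sim\sigma$, and apply
proposition \ref{prop:loss}(2) and theorem \ref{thm:dark}(3).
\end{proof}

\subsection{Models with loss}
\label{sec:examples}

We now check the hypotheses for the standard models. Let $U_t$ be a unitary
adapted cocycle on
$\mathsf{h}\otimes\mathsf{\Gamma_s}(L^2(\mathbb{R}_+)\otimes\mathbb{C}^q)$
that acts trivially on the $q$th channel. The main example is the solution
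of a Hudson--Parthasarathy equation \cite{Par} with coefficients
$S_{ij},L_i,H$, where $i,j\le q_0<q$. Let $Z_t$ be the quadrature process
(\emph{homodyne detection}) or the number process (\emph{photon counting})
of the mode $\sqrt\eta\,e_1+\sqrt{1-\eta}\,e_q$, where $0<\eta\le1$. The
observations are $U_t^*Z_tU_t$, and
$$
  P_t^F[X]=\mathsf{E}[U_t^*(X\otimes F(Z))U_t],
$$
where $\mathsf{E}$ is the partial expectation in the vacuum. Property
(\ref{eq:markov}) is the usual consequence of the cocycle identity and the
factorization of the vacuum \cite{Bar}.

These models are lossy if $\eta<1$. To see this, let $\mathsf{m}(F)$ be
$F(Z)$, regarded as an operator on the Fock space of the detected mode. As
$U_t$ does not act on channel $q$, we may first average over the vacuum of
that channel. This turns an operator $a$ of the detected mode into
$\Lambda_\eta(a)$ on channel $1$, as one checks on Weyl operators. So we can
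take $\mathscr{E}[X\otimes a]=\mathsf{E}[U_t^*(X\otimes a)U_t]$, with $a$
acting on channel $1$. No boundedness of the coefficients is used, and
theorem \ref{thm:main}(1) applies whenever the model is tight.

For bounded coefficients there is an explicit formula. Let
$$
  \mathscr{L}[X]=i[H,X]+\sum_{k=1}^{q_0}
  \bigl(L_k^*XL_k-\tfrac12L_k^*L_kX-\tfrac12XL_k^*L_k\bigr).
$$
For homodyne detection, let $\mathbf{Q}$ be Wiener measure, $\hat Y_t=Y_t$,
and $\mathscr{M}[X]=\sqrt\eta\,(L_1^*X+XL_1)$. For photon counting, let
$\mathbf{Q}$ be the law of a unit rate Poisson process, $\hat Y_t=Y_t-t$,
and $\mathscr{M}[X]=\eta L_1^*XL_1-X$. Let $z$ be a step function on
$[0,t]$ with values $z_1,\ldots,z_k$ on successive intervals of lengths
$u_1,\ldots,u_k$. The values are of the form $i\lambda$ in the first case
and $e^{i\lambda}-1$ in the second, with $\lambda$ real. If $F$ is the
stochastic exponential of $\int z\,d\hat Y$ at time $t$, then
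\begin{equation}
\label{eq:char}
  P_t^F=e^{u_1(\mathscr{L}+z_1\mathscr{M})}\cdots
        e^{u_k(\mathscr{L}+z_k\mathscr{M})} .
\end{equation}
See Ref.\ \cite{Bar}, or the proofs of lemmas 5.6 and 5.10 in Ref.\
\cite{vH}.

We may take the Fock space in definition \ref{def:loss} over $L^2([0,t])$.
Formula (\ref{eq:char}) for counting with $\eta=1$ then shows that
$\sum_kw^k\mathscr{E}[I\otimes1_{N=k}]$, $|w|=1$, extends to an entire
function of $w$. Cauchy's estimates give bounded intensity. If the
coefficients lie in a separable unital $C^*$-algebra $\mathcal{A}$, the
same construction in the universal representation gives a model with
$\mathfrak{A}=\mathcal{A}^{**}$, to which the next lemma applies.

\begin{lemma}
\label{lem:feller}
Let $\mathfrak{A}=\mathcal{A}^{**}$. Suppose that $P_t$ restricts to a
strongly continuous semigroup $e^{t\mathscr{L}}$ on $\mathcal{A}$, and that
(\ref{eq:char}) holds on $\mathcal{A}$ for a bounded operator
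$\mathscr{M}:\mathcal{A}\to\mathcal{A}$. Then the model is Feller.
\end{lemma}

\begin{proof}
Fix $X\in\mathcal{A}$. On the simplex
$\Theta_m=\{0\le s_1\le\cdots\le s_m\le t\}$, the function
$$
  w_m(s)=P_{s_1}\mathscr{M}P_{s_2-s_1}\cdots\mathscr{M}P_{t-s_m}[X]
$$
is continuous and bounded by $\|\mathscr{M}\|^m\|X\|$. For bounded
$\mathscr{Y}_t$-measurable $F$, let $F_m\in L^2(\Theta_m)$ be the kernels
of its expansion in iterated integrals of $\hat Y$ under $\mathbf{Q}$. We
claim that
\begin{equation}
\label{eq:chaos}
  P_t^F[X]=\sum_{m\ge0}\int_{\Theta_m}F_m(s)\,w_m(s)\,ds .
\end{equation}
Apply a state $\rho$. The right side becomes $\mathbf{E_Q}(Fg)$, where
$g\in L^2(\mathbf{Q})$ has kernels $\rho(w_m)$. So both sides integrate $F$
against finite complex measures. For $F$ as in (\ref{eq:char}) we have
$F_m(s)=z(s_1)\cdots z(s_m)$, and (\ref{eq:chaos}) is the Dyson expansion.
The finite dimensional marginals of the two measures thus have the same
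Fourier transforms, which proves the claim.

If $F\in\mathcal{U}_t$, then $\|F_m\|_{L^1}\le(t^m/m!)^{1/2}$. The $m$th
term of (\ref{eq:chaos}) therefore lies in $(t^m/m!)^{1/2}$ times the
closed absolutely convex hull of $w_m(\Theta_m)$. These sets are compact
and their radii are summable. So $\{P_t^F[X]:F\in\mathcal{U}_t\}$ is a
relatively compact subset of $\mathcal{A}$, which gives (F1) and (F2).
\end{proof}

\begin{remark}
\label{rem:classical}
Classical models fit as well. Let $x_t$ be a Feller process on a compact
metric space $E$, and let $Y_t$ be the sum of $\int_0^th(x_s)\,ds$ and an
independent Wiener process, with $h\in C(E)$ real. Take $\mathcal{A}=C(E)$
and $\rho(P_t^F[X])=\mathbf{E}_\rho(F\,X(x_t))$. Here
$X\in\mathcal{A}^{**}$ is read as an element of $L^\infty$ of the law of
$x_t$. Then (\ref{eq:char}) is the Feynman--Kac formula, with
$\mathscr{M}[X]=hX$. Definition \ref{def:loss} holds with $\eta=\frac14$,
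homodyne detection for $\mathsf{m}$, and
$$
  \rho(\mathscr{E}[X\otimes a])=
  \mathbf{E}_\rho(X(x_t)\langle\chi,a\chi\rangle),
$$
where $\chi$ is the normalized exponential vector of $s\mapsto h(x_s)$ on
$[0,t]$. Indeed, the attenuated coherent state has amplitude $h(x_s)/2$, so
its quadrature has drift $h(x_s)$. The photon number is conditionally
Poisson with bounded mean, so the intensity is bounded. Hence parts (2) and
(3) of theorem \ref{thm:main} apply to these models.
\end{remark}

\section{The finite dimensional case}
\label{sec:fin}

Let $\mathcal{A}=\mathfrak{A}=M_p$, the algebra of $p\times p$ matrices.
Every such model is tight.

\subsection{Exponential stability}

The next proof adapts the exterior power argument of Ref.\ \cite{BFPP} from
Kraus operators to maps on states. It needs neither loss nor
irreducibility.

\begin{proposition}
\label{prop:exp}
If the filter is stable, there are $C,\gamma>0$ such that
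\begin{equation}
\label{eq:exp}
  \mathbf{E}_\rho\|\pi_t^\rho-\pi_t^\sigma\|\le Cc\,e^{-\gamma t}
  \qquad\text{whenever }\mathbf{P}_\rho\le c\,\mathbf{P}_\sigma .
\end{equation}
If only $\mathbf{P}_\rho\ll\mathbf{P}_\sigma$, then
$\limsup_{n\in\mathbb{N}}\frac1n\log\|\pi_n^\rho-\pi_n^\sigma\|\le-\gamma$
holds $\mathbf{P}_\rho$-a.s.
\end{proposition}

\begin{proof}
Let $\tau$ be the normalized trace, so that
$\mathbf{P}_\rho\le p\,\mathbf{P}_\tau$ for every $\rho$. Norms of linear
maps on the hermitian functionals refer to a fixed Euclidean structure, and
$C$ denotes constants independent of $t$. By the Radon--Nikodym theorem,
there is a $\mathscr{Y}_t$-measurable random linear map $T_t$ with
$\delta\circ P_t^F=\mathbf{E}_\tau(F\,T_t\delta)$. Here $T_t\rho$ is
$\pi_t^\rho$ times the density of $\mathbf{P}_\rho$ with respect to
$\mathbf{P}_\tau$ on $\mathscr{Y}_t$. In particular $T_t\tau=\pi_t^\tau$
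and $\|T_t\|\le C$. Put $R_t\delta=T_t\delta-(T_t\delta)(I)\,\pi_t^\tau$.
Then
\begin{equation}
\label{eq:R}
  \mathbf{E}_\tau\|R_t\rho\|=\mathbf{E}_\rho\|\pi_t^\rho-\pi_t^\tau\|,
  \qquad
  C^{-1}\|R_t\|\le\|{\wedge^2}T_t\|\le C\|R_t\| .
\end{equation}
The upper bound holds because $T_t-R_t$ has rank one. The lower bound holds
because $R_t\delta$ is the image of $T_t\delta\wedge T_t\tau$ under the
linear map $\alpha\wedge\alpha'\mapsto\alpha'(I)\alpha-\alpha(I)\alpha'$.

Let $b_t=\mathbf{E}_\tau(\|{\wedge^2}T_t\|^{1/2})$. The integrand is
positively homogeneous of degree one in $T_t$. So $b_t$ depends only on the
matrix valued measure $T_t\,d\mathbf{P}_\tau$, and may be computed from its
density with respect to any dominating measure. Split a path on $[0,t+s]$
into its restriction $y$ to $[0,t]$ and its later increments $y'$. By
(\ref{eq:markov}), the measure at time $t+s$ has density $T_s(y')T_t(y)$
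with respect to
$\mathbf{P}_\tau|_{\mathscr{Y}_t}\otimes\mathbf{P}_\tau|_{\mathscr{Y}_s}$.
Hence $b_{t+s}\le b_tb_s$.

States span the hermitian functionals, so stability and (\ref{eq:R}) give
$b_t\to0$. Being bounded and submultiplicative, $b_t$ then decays
exponentially. Since $\mathbf{E}_\tau\|R_t\|\le Cb_t$, we get
$$
  \sup_{\rho\in\mathcal{S}}\mathbf{E}_\rho\|\pi_t^\rho-\pi_t^\tau\|
  \le Ce^{-\gamma t}.
$$
Apply this to $\rho$ and to $\sigma$. The triangle inequality gives
(\ref{eq:exp}), and the Borel--Cantelli lemma gives the last assertion.
\end{proof}

\subsection{Homodyne detection and photon counting}

Consider the Hudson--Parthasarathy models of section \ref{sec:examples}
with $\mathsf{h}=\mathbb{C}^p$. These are the models of the conjecture in
Ref.\ \cite{vH}. Let $\mathcal{O}$ be the smallest subspace of $M_p$ that
contains $I$ and is invariant under $\mathscr{L}$ and $\mathscr{M}$. By
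\cite[Props.\ 5.7 and 5.11]{vH}, $\rho\sim\sigma$ if and only if
$\rho-\sigma$ vanishes on $\mathcal{O}$. Let $\mathsf{S}\in M_p\otimes M_p$
be the operator that swaps the two factors, and put
$$
  \mathscr{G}=\mathscr{L}\otimes\mathrm{id}+\mathrm{id}\otimes\mathscr{L}
  +\mathscr{M}\otimes\mathscr{M}.
$$

\begin{theorem}
\label{thm:fin}
For $0<\eta<1$ the following are equivalent:
\begin{enumerate}
\item the filter is stable;
\item the filter is exponentially stable in the sense of (\ref{eq:exp});
\item the model is detectable;
\item $\ker(\mathscr{L}-i\omega)\subset\mathcal{O}$ for all
$\omega\in\mathbb{R}$;
\item $\dim(\mathcal{O}+\operatorname{ran}(\mathscr{L}-i\omega))=p^2$ for
all $\omega\in\mathbb{R}$.
\end{enumerate}
For every $0<\eta\le1$, each of (1) and (2) is equivalent to:
\begin{enumerate}
\item[(6)] there are no states $\rho,\sigma$ that agree on $\mathcal{O}$
and satisfy $(\rho\otimes\sigma)(\mathscr{G}^k[\mathsf{S}])=0$ for all
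$0\le k<p^4$.
\end{enumerate}
\end{theorem}

\begin{proof}
For every $\eta$, proposition \ref{prop:exp} gives (1)$\Rightarrow$(2).
Conversely, (2) excludes dark pairs by (\ref{eq:equiv}), so it implies (1)
by theorem \ref{thm:dark}. For $\eta<1$, theorem \ref{thm:main} gives
(1)$\Leftrightarrow$(3).

The space $\mathcal{O}$ contains $I$ and is closed under adjoints, so its
annihilator is spanned by the differences $\rho-\sigma$ with
$\rho\sim\sigma$. If $\mathscr{L}[X]=i\omega X$, then
$|(\rho-\sigma)(P_t[X])|$ is constant in $t$. Hence (3) implies (4). As
$P_t$ is bounded, the imaginary eigenvalues of $\mathscr{L}$ are
semisimple, and $M_p$ is the sum of their eigenspaces and a subspace on
which $P_t\to0$. Hence (4) implies (3). Semisimplicity also gives
$M_p=\ker(\mathscr{L}-i\omega)\oplus\operatorname{ran}(\mathscr{L}-i\omega)$.
The projection onto the first summand is a polynomial in $\mathscr{L}$, so
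it preserves $\mathcal{O}$. This proves (4)$\Leftrightarrow$(5).

It remains to show that the pairs in (6) are the dark pairs. By
(\ref{eq:chaos}), $\rho\circ P_t^F=\mathbf{E_Q}(Fr_t^\rho)$ for a random
positive functional $r_t^\rho$, where $r_t^\rho(X)$ has kernels
$\rho(w_m)$. We identify $r_t^\rho$ with a positive matrix. The It\^o
isometry and the Dyson expansion give
$$
  \mathbf{E_Q}(r_t^\rho\otimes r_t^\sigma)
  =(\rho\otimes\sigma)\circ e^{t\mathscr{G}} .
$$
Now $\|\rho-\sigma\|_t=\mathbf{E_Q}\|r_t^\rho-r_t^\sigma\|$. This equals
$2$ exactly when the two matrices a.s.\ have orthogonal supports, that is,
when
$$
  0=\mathbf{E_Q}\operatorname{Tr}[r_t^\rho r_t^\sigma]
  =(\rho\otimes\sigma)(e^{t\mathscr{G}}[\mathsf{S}]).
$$
By the Cayley--Hamilton theorem, this holds for all $t$ if and only if
$(\rho\otimes\sigma)(\mathscr{G}^k[\mathsf{S}])=0$ for $0\le k<p^4$.
\end{proof}

\subsection{Some remarks}

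The proofs of theorem \ref{thm:dark} and proposition \ref{prop:exp} are
unchanged if time is discrete. In the setting of Ref.\ \cite{ABBP} they
therefore give a criterion for stability without irreducibility, together
with an exponential rate. We do not obtain an explicit value of $\gamma$.

Two examples show the limits of theorem \ref{thm:main}. The first shows
that loss cannot be omitted, so that detectability does not characterize
stability at $\eta=1$. It uses random unitary dynamics, a known obstruction
to purification \cite{MK}, and plays the role of Kaijser's classical
example \cite{Kai}.

\begin{example}
Let $\Sigma_x,\Sigma_y,\Sigma_z$ be the Pauli matrices. Take $p=2$,
$q_0=1$, $S_{11}=I$, $L_1=i\Sigma_z$ and $H=\Sigma_x$. Then
$$
  \mathscr{L}[\Sigma_x]=-2\Sigma_x,\qquad
  \mathscr{L}[\Sigma_y]=-2\Sigma_y-2\Sigma_z,\qquad
  \mathscr{L}[\Sigma_z]=2\Sigma_y .
$$
The eigenvalues of $\mathscr{L}$ are $0$, $-2$ and $-1\pm i\sqrt3$. For
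both detection schemes $\mathcal{O}=\mathbb{C}I$. So the model is
detectable but not observable, and the filter is exponentially stable for
every $\eta<1$.

Now let $\eta=1$, and write $\hat X=X\otimes I+I\otimes X$. For homodyne
detection and photon counting, respectively,
\begin{align*}
  \mathscr{G}[X]&=i[\hat\Sigma_x,X]
    -\tfrac12[\hat\Sigma_z,[\hat\Sigma_z,X]],\\
  \mathscr{G}[X]&=i[\hat\Sigma_x,X]
    +(\Sigma_z\otimes\Sigma_z)X(\Sigma_z\otimes\Sigma_z)-X .
\end{align*}
In both cases $\mathscr{G}[\mathsf{S}]=0$. Any two orthogonal pure states
form a dark pair, and the filter is not stable.
\end{example}

The second example shows that a detectable lossy Feller model of bounded
intensity need not be stable. Thus neither the average in theorem
\ref{thm:main}(2) nor the uniformity in theorem \ref{thm:main}(3) can be
removed.

\begin{example}
Let $b$ be a nonzero Lipschitz function on $\mathbb{R}$ supported in
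$[0,1]$. Put $g(t)=\sum_{j\ge1}b(t-2^j)$ and $w^\pm(t)=\pm(g(t),e^{-t})$
for $t\ge0$. Let $E$ be the closure of the left translates of $w^+$ and
$w^-$ under locally uniform convergence. It is compact by the
Arzel\`a--Ascoli theorem. In remark \ref{rem:classical}, take the
deterministic signal $x_t=x_0(t+\cdot)$ and $h(u,v)=v(0)$.

A point $(u,v)\in E$ with $v\ne0$ is a translate of $w^\pm$ and is
determined by $v$. If $v=0$, then $u$ has compact support, because the gaps
between the bumps of $g$ tend to infinity. So two signals with the same $v$
coincide after a finite time. The observation law is the law of
$\int_0^\cdot v\,ds$ convolved with Wiener measure, and hence determines
the law of $v$. If $\rho\sim\sigma$, we can therefore couple the two
signals so that they eventually coincide. Thus the model is detectable.

On the other hand, let $\rho,\sigma$ be the point masses at $w^+,w^-$.
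Their observation laws are equivalent by the Cameron--Martin theorem, as
$e^{-t}$ is square integrable. For $X(u,v)=u(0)$ we have
$|\pi_t^\rho(X)-\pi_t^\sigma(X)|=2|g(t)|$, which does not tend to zero.
\end{example}

\end{document}
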